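\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
\newtheorem{DEFI}{Definition}
\newtheorem{COROLLARY}{Corollary}
\newtheorem{REMA}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kc}{K_{\mathrm{cond}}}
\newcommand{\qed}{\hfill$\Box$\par}

\begin{document}
\title{\bf The Exact Measurement Region of\\ Distributed Compressive Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In distributed compressive sensing (DCS), several sensors take separate linear measurements of correlated signals, and one decoder recovers them all. When the supports are unknown, the achievable and converse bounds of Baron, Duarte, Wakin, Sarvotham, and Baraniuk differ by one measurement per sensor. We close this gap for any number of sensors and any finite union of subspaces. Recovery is possible if and only if every group of sensors takes as many measurements as its conditional sparsity, plus a penalty for the whole group that is either zero or one. We determine the penalty exactly. Gaussian matrices achieve this region, and no other matrices improve on it. For nonlinear (semialgebraic) models, we give a necessary and sufficient condition for recovery from Gaussian measurements. For unions of subspaces, we also prove that recovery is stable under noise throughout the region, including its boundary. We determine the exponent of the failure probability to within $1/2$, and exactly when the tightest groups carry the penalty. Explicit regions follow for the three standard joint sparsity models.
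\end{abstract}

\section{Introduction}

A sparse signal carries two kinds of information: the {\em locations} of its nonzero coefficients and their {\em values}. For one signal, the cost of each is well understood. A fixed $K$-sparse signal can be recovered from $K$ random measurements if its support is known, and from $K+1$ if it is not \cite[Theorem 1]{DCS}. This paper determines the cost of the locations when several correlated signals are measured separately.

\subsection{Distributed compressive sensing (DCS)}

Slepian and Wolf \cite{SW} showed that correlated discrete sources can be encoded separately, provided that each group of encoders covers its conditional entropy. Baron, Duarte, Wakin, Sarvotham, and Baraniuk \cite{DCS,Bounds} developed a counterpart for sparse real signals. In their theory, a {\em location matrix} $P$ describes the supports, and a {\em conditional sparsity} $\Kc(\Gamma,P)$ replaces the conditional entropy of a group $\Gamma$ of sensors.

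Let $M(\Gamma)$ be the total number of measurements taken by the group. If $P$ is known, recovery is possible exactly when $M(\Gamma)\ge \Kc(\Gamma,P)$ for all $\Gamma$. If $P$ is unknown, their main theorem guarantees recovery when
\begin{equation}\label{eq:old}
M(\Gamma)\ \ge\ \Kc(\Gamma,P)+|\Gamma| \qquad\text{for all }\Gamma .
\end{equation}
The term $|\Gamma|$ arises because each sensor reserves one measurement for cross-validation. As they point out, it keeps their two bounds from meeting.

\subsection{Exact measurement regions}

We show that the necessary and sufficient condition is
\[
M(\Gamma)\ \ge\ K(\Gamma)+\chi(\Gamma)\qquad\text{for all nonempty }\Gamma .
\]
Here $K(\Gamma)$ is the largest conditional sparsity in the model, and $\chi(\Gamma)\in\{0,1\}$. Informally, the penalty $\chi(\Gamma)$ is one when the signals outside $\Gamma$ can leave open two different explanations of the largest dimension. In particular, the term $|\Gamma|$ in (\ref{eq:old}) can always be replaced by $1$, and we identify the groups for which it can be replaced by $0$.

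On the boundary of this region, several ensembles in the model may fit the measurements, so a uniqueness argument is not enough. Our decoder compares the candidates in pairs. It dismisses a candidate that has enough freedom to fit any nearby readings of the sensors on which the pair disagrees. The same decoder is optimal for nonlinear models. A quantitative version of the comparison gives stability under noise with no additional measurements; \cite{DCS,Bounds} left robustness at these rates open.

\subsection{Paper organization}

Section~\ref{sec:back} reviews earlier results, and Section~\ref{sec:models} defines the signal models. Section~\ref{sec:bounds} states the theorems. Section~\ref{sec:ex} evaluates the region for the three example models of \cite{DCS}, and Section~\ref{sec:disc} concludes. The proofs are in the appendices.

\section{Distributed Compressive Sensing Background}\label{sec:back}

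\subsection{Common and innovation components}

In \cite{DCS}, the signals $x_1,\dots,x_J\in\R^N$ have the form
\[
x_j=P_C\theta_C+P_j\theta_j ,
\]
where $P_C$ and $P_j$ consist of $K_C$ and $K_j$ columns of the identity matrix. Stacking these equations gives $X=P\Theta$, and $P$ is taken to have full column rank. A {\em joint sparsity model} (JSM) is a set $\mathcal P$ of such matrices. The conditional sparsity is
\[
\Kc(\Gamma,P)=\sum_{j\in\Gamma}K_j+K_C(\Gamma,P),
\]
where $K_C(\Gamma,P)$ counts the columns of $P_C$ that occur in $P_j$ for every $j\notin\Gamma$. The bounds quoted above are Theorems 3--5 of \cite{DCS}. They appear with the same gap in \cite{Bounds}.

\subsection{Related work}

The closest result on the gap is due to Renna et al.\ \cite{Renna}. For two signals drawn from a Gaussian mixture, they obtain necessary and sufficient conditions of Slepian--Wolf type that are one measurement apart. Park et al.\ \cite{Park} extend the bounds of \cite{DCS} to more general shared components. Haghighatshoar \cite{Hag} treats a class of memoryless sources in the limit $N\to\infty$, where a bounded number of measurements does not affect the rate.

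For a single sensor, one measurement more than the dimension of the model suffices in great generality \cite{Alberti,ACS,GGU}. For complex varieties in a product of projective spaces, Osserman and Trager \cite[Section 3]{OT} count dimensions after sorting pairs of points by the factors in which they agree. We use the same sorting. The sufficiency of one surplus measurement in {\em every} group is essentially implicit in their count, and we do not claim that idea. Our contribution is to decide the cases of equality, which is what an exact region requires, and to prove stability there.

For noisy measurements, Wu and Verd\'u \cite{WV} bound the probability that a dense Gaussian matrix nearly annihilates a vector of an affine subspace. Lemma~\ref{lem:small} below plays that role for block diagonal matrices. Restricted isometry bounds for such matrices \cite{RIP} give stronger stability, but require oversampling by logarithmic factors.

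\section{Joint Sparsity Signal Models}\label{sec:models}

\subsection{Notation}

Let $\Lambda=\{1,\dots,J\}$. An ensemble is a vector $X=(x_1,\dots,x_J)$ in $E=\R^{JN}$. For $\Gamma\subseteq\Lambda$, let $E_\Gamma$ be the subspace of ensembles that vanish outside $\Gamma$, and let $X_\Gamma$ be the orthogonal projection of $X$ onto it. A {\em group} is a nonempty subset of $\Lambda$. Vector norms are Euclidean.

Sensor $j$ reports $y_j=\Phi_jx_j$, where $\Phi_j$ has $M_j\ge0$ rows. We write $\Phi=\mathrm{diag}(\Phi_1,\dots,\Phi_J)$, $Y=\Phi X$, and $M(\Gamma)=\sum_{j\in\Gamma}M_j$. The $M(\Gamma)$ rows of $\Phi$ that belong to $\Gamma$ form the matrix $\Phi_\Gamma$. We call $\Phi$ {\em Gaussian} if the entries of its blocks are independent $\mathcal N(0,1)$ variables.

\begin{DEFI}
A set $S\subseteq E$ is {\em recoverable} from a random matrix $\Phi$ if there is a Borel map $\Delta$, the {\em decoder}, such that $\Pr\{\Delta(\Phi,\Phi X)=X\}=1$ for every $X\in S$.
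\end{DEFI}

This is the guarantee of \cite[Theorem 4]{DCS}, where $S$ is the union of the column spans of all $P\in\mathcal P$ that satisfy (\ref{eq:old}).

\subsection{General framework}

\begin{DEFI}
A {\em linear model} is a nonempty finite union $S=\bigcup_i(V_i\setminus Z_i)$, where $V_i$ is a subspace of $E$ and $Z_i$ is a finite union of proper subspaces of $V_i$. The model is {\em closed} if every $Z_i$ is empty.
\end{DEFI}

The sets $Z_i$ let us exclude degenerate values, such as a zero coefficient inside a prescribed support. For a subspace $V$, define
\[
K_V(\Gamma)=\dim(V\cap E_\Gamma).
\]
If $V$ is the column span of a location matrix $P$, then $K_V(\Gamma)=\Kc(\Gamma,P)$. Indeed, requiring $P\Theta\in E_\Gamma$ leaves free the vectors $\theta_j$ for $j\in\Gamma$ and the common coefficients counted by $K_C(\Gamma,P)$, and it determines all other entries of $\Theta$.

\section{Theoretical Bounds on Measurement Rates}\label{sec:bounds}

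\subsection{Quantifying ambiguity}

A {\em $\Gamma$-slice} of $S$ is a set $S\cap(X+E_\Gamma)$. It contains the ensembles that remain possible once the signals outside $\Gamma$ are revealed. A {\em flat} is an affine subspace, equipped with Lebesgue measure (a point mass in dimension zero). A set {\em fills} a flat if it contains almost all of that flat.

\begin{DEFI}
For a linear model $S$ and a group $\Gamma$, let $K(\Gamma)=\max_iK_{V_i}(\Gamma)$. The {\em penalty} $\chi(\Gamma)$ is $1$ if some $\Gamma$-slice of $S$ fills two distinct flats of dimension $K(\Gamma)$, and $0$ otherwise. The {\em exact conditional sparsity} is
\[
K^*(\Gamma)=K(\Gamma)+\chi(\Gamma).
\]
\end{DEFI}

A nonempty slice of $V_i\setminus Z_i$ is a flat of dimension $K_{V_i}(\Gamma)$ with finitely many proper subflats removed. Thus $K(\Gamma)$ is the largest dimension of a flat filled by a slice. By Fubini's theorem, a set that fills a flat also fills infinitely many flats of each smaller dimension. Hence, for every integer $m\ge0$,
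\begin{equation}\label{eq:two}
m<K^*(\Gamma)\iff\text{some $\Gamma$-slice fills two distinct flats of dimension $m$.}
\end{equation}

\subsection{Measurement bounds}

The next two theorems are our main result. They are proved in Appendices~\ref{app:ach} and~\ref{app:cnv}.

\begin{THEO}\label{th:ach}
{\em (Achievable, unknown locations)} A linear model $S$ is recoverable from a Gaussian $\Phi$ if
\begin{equation}\label{eq:region}
\sum_{j\in\Gamma}M_j\ \ge\ K^*(\Gamma)\qquad\text{for every group }\Gamma .
\end{equation}
\end{THEO}

\begin{THEO}\label{th:cnv}
{\em (Converse)} Suppose that (\ref{eq:region}) fails. Then there is a probability measure $\mu$ on $S$ such that, for every block diagonal $\Phi$ of the given size and every decoder $\Delta$,
\[
\mu\{X:\Delta(\Phi,\Phi X)\ne X\}>0 .
\]
In particular, $S$ is not recoverable under any distribution of the matrices $\Phi_1,\dots,\Phi_J$.
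\end{THEO}

Since $\chi\le1$, Theorem~\ref{th:ach} directly strengthens \cite[Theorem 4]{DCS}. The following statement is obtained by taking $S$ to be the union of the column spans of all $P\in\mathcal P$ that satisfy (\ref{eq:plusone}).

\begin{COROLLARY}\label{cor:one}
Fix a JSM $\mathcal P$ and the numbers $M_j$, and let $\Phi$ be Gaussian. A single decoder recovers, with probability one, each ensemble $X=P\Theta$ for which $P\in\mathcal P$ satisfies
\begin{equation}\label{eq:plusone}
M(\Gamma)\ \ge\ \Kc(\Gamma,P)+1\qquad\text{for every group }\Gamma .
\end{equation}
\end{COROLLARY}

\subsection{Recovery via pairwise comparison}

Our decoder applies to any {\em semialgebraic} set $S$, that is, any finite union of sets defined by finitely many polynomial equations and inequalities. Examples include low-rank ensembles and sparse ensembles with sign or amplitude constraints.

For each group $\Gamma$, fix a finite cover of $S$ by semialgebraic subsets whose nonempty $\Gamma$-slices are submanifolds of class $C^{JN+1}$. We call these subsets {\em $\Gamma$-pieces}. Smooth cell decomposition \cite[Section 4]{DM}, with the coordinates outside $\Gamma$ listed first, always provides such a cover. A {\em $\Gamma$-tangent space at $X$} is the tangent space at $X$ to the slice of a $\Gamma$-piece containing $X$. For a linear model we use the pieces $V_i\setminus Z_i$, whose $\Gamma$-tangent spaces are $V_i\cap E_\Gamma$.

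\bigskip\centerline{\bf Pairwise Comparison Algorithm}
\begin{enumerate}
\item {\bf Collect:} The candidates are the ensembles $X\in S$ with $\Phi X=Y$.
\item {\bf Compare:} For distinct candidates $X$ and $X'$, let $\Gamma=\{j:x_j\ne x_j'\}$. Say that $X$ {\em dismisses} $X'$ if $\Phi_\Gamma T'=\R^{M(\Gamma)}$ for some $\Gamma$-tangent space $T'$ at $X'$.
\item {\bf Select:} If exactly one candidate dismisses all the others, output it. Otherwise output $0$.
\end{enumerate}

This rule is semialgebraic by the Tarski--Seidenberg theorem, and therefore Borel. The only obstruction to its success is the following.

\begin{DEFI}
Let $X\ne X'$ be in $S$, and let $\Gamma=\{j:x_j\ne x'_j\}$. For $A\subseteq\Gamma$, let $Q_A$ be the orthogonal projection onto
$\{U\in E_A: u_j\perp x_j-x_j'\text{ for all }j\in A\}$.
The pair is {\em ambiguous} if each of $X$ and $X'$ has a $\Gamma$-tangent space $T$ such that
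\begin{equation}\label{eq:amb}
\dim Q_AT\ \ge\ M(A)\qquad\text{for all }A\subseteq\Gamma .
\end{equation}
\end{DEFI}

\begin{THEO}\label{th:nonlin}
{\em (Achievable and converse, nonlinear models)} A semialgebraic set $S$ is recoverable from a Gaussian $\Phi$ if and only if it has no ambiguous pair. In that case the Pairwise Comparison Algorithm recovers it.
\end{THEO}

The proof is in Appendix~\ref{app:nonlin}. The theorem shows in particular that the existence of an ambiguous pair does not depend on the choice of pieces.

\begin{REMA}
For nonlinear models, separate Gaussian measurements can outperform joint ones. Let $x_1=(s,0)$ and $x_2=(t,st)$ with $s,t\in\R$. One measurement per sensor determines first $s$ and then $t$. Now view the model as one signal in $\R^4$, measured twice. The chord from $(s,t)=(0,0)$ to $(s,t)=(1,1)$ is tangent at neither end. Its endpoints form an ambiguous pair, so recovery is impossible.
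\end{REMA}

\subsection{Recovery from noisy measurements}

Say that a decoder {\em fails} at $(\Phi,X)$ if some noise vector $e$ is amplified by more than $1/\epsilon$:
\[
\|\Delta(\Phi,\Phi X+e)-X\|>\|e\|/\epsilon .
\]
This defines an analytic, and hence universally measurable, set of pairs $(\Phi,X)$. For Gaussian $\Phi$, let
\[
p(\epsilon)=\inf_\Delta\ \sup_{X\in S}\ \Pr\{\Delta\text{ fails at }(\Phi,X)\}.
\]
Call a group {\em active} if $K^*(\Gamma)\ge1$.

\begin{THEO}\label{th:noise}
{\em (Achievable and converse, noisy measurements)} Let $S\ne\{0\}$ be a closed linear model that satisfies (\ref{eq:region}), and set
\[
\beta=1+\min_{\Gamma\ \mathrm{active}}\big(M(\Gamma)-K^*(\Gamma)\big).
\]
Let $\alpha=\beta$ if $\chi(\Gamma)=1$ for every minimizing group, and let $\alpha=\beta-\frac12$ otherwise. There are constants $c,C>0$, depending only on $S$ and the $M_j$, such that
\[
c\,\epsilon^{\beta}\ \le\ p(\epsilon)\ \le\ C\,\epsilon^{\alpha}\log^{J-1}(1/\epsilon),\qquad 0<\epsilon\le\tfrac12 .
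\]
The loss of $\frac12$ cannot be avoided in general: there is a model with $\beta=1$ and $p(\epsilon)\ge c\sqrt\epsilon$.
\end{THEO}

The proof is in Appendix~\ref{app:noise}. Since $\alpha\ge\frac12$, we have $p(\epsilon)\to0$ everywhere in (\ref{eq:region}). Thus stable recovery and exact recovery of a closed linear model have the same measurement region.

\section{Measurement Regions for the Example Models}\label{sec:ex}

\subsection{Reading the penalty from the location matrix}

Let $V$ be the column span of a location matrix $P$. As $X$ ranges over $V$, the vector $X(n)=(x_1(n),\dots,x_J(n))$ ranges over a subspace $V(n)\subseteq\R^J$, which we call the {\em type} of location $n$. The space $V$ is the direct sum of the $V(n)$. Call $X\in V$ {\em nondegenerate} if, for all $n$, $n'$, and $A\subseteq\Lambda$,
\[
X(n)_A\in V(n')_A\quad\text{only if}\quad V(n)_A\subseteq V(n')_A ,
\]
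where the subscript denotes projection onto the coordinates in $A$. This excludes finitely many proper subspaces of $V$.

To model unknown supports, let $S(P)$ consist of all ensembles obtained from a nondegenerate $X\in V$ by permuting the $N$ locations. The following is proved in Appendix~\ref{app:types}.

\begin{COROLLARY}\label{cor:types}
The set $S(P)$ is recoverable from a Gaussian $\Phi$ if and only if
\[
M(\Gamma)\ \ge\ \Kc(\Gamma,P)+\chi(\Gamma)\qquad\text{for every group }\Gamma .
\]
Here $\chi(\Gamma)=1$ if two different types occurring in $P$ have the same projection onto the coordinates outside $\Gamma$, and $\chi(\Gamma)=0$ otherwise.
\end{COROLLARY}

The corollary covers every pattern of overlap among the supports. We list the simplest cases for $J\ge2$, writing $\mathbf 1$ for the all-ones vector and $\mathbf e_j$ for the coordinate vectors of $\R^J$.

\subsection{JSM-1: Sparse common component + innovations}

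Suppose that the supports are disjoint, every $K_j\ge1$, and $K_C+\sum_jK_j<N$. For $j\in\Gamma$, the types $\{0\}$ and $\R\mathbf e_j$ agree outside $\Gamma$, so every penalty is one. The region is
\[
M_j\ge K_j+1\ \ (j\in\Lambda),\qquad M(\Lambda)\ge K_C+\sum_jK_j+1 .
\]
The smallest total is $\min\{K_C,J-1\}$ below that allowed by (\ref{eq:old}). The closure of this model has the same $K$ and $\chi$, so Theorem~\ref{th:noise} gives its noise exponent exactly.

\subsection{JSM-2: Common sparse supports}

Suppose that there is no common component and that the signals share a support of size $K$, with $1\le K<N$. The types $\{0\}$ and $\R^J$ agree outside $\Gamma$ only when $\Gamma=\Lambda$. The region is
\[
M_j\ge K\ \ (j\in\Lambda),\qquad M(\Lambda)\ge JK+1 .
\]
Sufficiency in this case was already noted in \cite[Section 5.2]{DCS}.

\subsection{JSM-3: Nonsparse common component + sparse innovations}

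Suppose first that the innovation supports are disjoint, every $K_j\ge1$, and $\sum_jK_j<N$. The types are $\R\mathbf 1$ and $\R\mathbf 1+\R\mathbf e_j$, so every penalty is one. The region is
\[
M_j\ge K_j+1,\quad M(\Lambda\setminus\{j\})\ge\sum_iK_i+1\ \ (j\in\Lambda),\qquad M(\Lambda)\ge N+\sum_iK_i+1 .
\]
Suppose instead that the innovations share a support of size $K$, with $1\le K<N$, and remove the redundant columns of $P$. The types $\R\mathbf 1$ and $\R^J$ agree outside $\Gamma$ exactly when $|\Gamma|\ge J-1$. The region is
\[
M_j\ge K,\quad M(\Lambda\setminus\{j\})\ge(J-1)K+1\ \ (j\in\Lambda),\qquad M(\Lambda)\ge N+(J-1)K+1 .
\]
Here all but two of the sensors may take only $K$ measurements.

\section{Discussion and Conclusions}\label{sec:disc}

Unknown locations cost each group of sensors at most one measurement, however large the group is. The cost is incurred exactly when the other signals can leave two explanations of the largest dimension. This closes the gap in \cite{DCS,Bounds}, and for unions of subspaces the resulting region also governs stable recovery.

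Like the bounds they sharpen, these results concern fundamental limits. Our decoders are not computationally efficient, and the constants in Theorem~\ref{th:noise} may grow rapidly with the size of the model. We have also not determined the noise exponent of every model in which a tightest group has penalty zero.

\appendix

\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}

By Theorem~\ref{th:nonlin}, which is proved independently in Appendix~\ref{app:nonlin}, it suffices to rule out ambiguous pairs. Suppose that $X,X'$ is such a pair, differing exactly on $\Gamma$, with tangent spaces $T$ and $T'$. The $\Gamma$-slice through $X$ fills both $X+T$ and $X'+T'$. From (\ref{eq:amb}) and (\ref{eq:region}),
\[
M(\Gamma)\le\dim Q_\Gamma T\le\dim T\le K(\Gamma)\le K^*(\Gamma)\le M(\Gamma),
\]
and likewise for $T'$. Equality holds throughout. Thus both flats have dimension $K(\Gamma)$ and $\chi(\Gamma)=0$, so the flats coincide. It follows that $X'-X$ is a nonzero vector of $T$. But $Q_\Gamma(X'-X)=0$, which contradicts $\dim Q_\Gamma T=\dim T$. \qed

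\section{Proof of Theorem~\ref{th:cnv}}\label{app:cnv}

\begin{LEMM}\label{lem:flats}
Let $F\ne F'$ be flats of dimension $m$, and let $G$ be a set that fills both. No linear map $L:E\to\R^m$ is injective on $G$.
\end{LEMM}

\noindent{\bf Proof of Lemma~\ref{lem:flats}:} Suppose that $L$ annihilates a nonzero direction $U$ of $F$. For almost every $X\in F$, both $X$ and $X+U$ lie in $G$, and they have the same image. The same argument applies to $F'$. In the remaining case, $L$ maps each flat bijectively onto $\R^m$. Since $F\cap F'$ is null in $F$, the disjoint sets $(G\cap F)\setminus F'$ and $G\cap F'$ both have images of full measure. These images intersect. \qed

\medskip
Let $m=M(\Gamma)<K^*(\Gamma)$. By (\ref{eq:two}), some $\Gamma$-slice fills two distinct flats $F,F'$ of dimension $m$. Let $\mu$ be the average of nondegenerate Gaussian measures on $F$ and on $F'$. Then $\mu(S)=1$.

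Fix $\Phi$ and $\Delta$. The measurements outside $\Gamma$ are constant on $F\cup F'$, so $\Phi_\Gamma$ is injective on the set of correctly decoded points of $F\cup F'$. By Lemma~\ref{lem:flats}, this set does not have full $\mu$-measure. The claim for random $\Phi$ follows from Fubini's theorem. \qed

\section{Proof of Theorem~\ref{th:nonlin}}\label{app:nonlin}

We use two classical results. Rado's theorem \cite{Rado} states that one can choose linearly independent vectors $\ell_i\in L_i$ from subspaces $L_1,\dots,L_m$ if and only if $\dim\sum_{i\in I}L_i\ge|I|$ for every index set $I$. Sard's theorem \cite{Sard} states that the critical values of a $C^r$ map from an $a$-dimensional manifold to $\R^b$ form a null set if $r>\max\{0,a-b\}$.

\begin{LEMM}\label{lem:rado}
Let $X,X'$ differ exactly on $\Gamma$, and let $T$ be a subspace of $E_\Gamma$. Then (\ref{eq:amb}) holds if and only if some block diagonal $\Phi$ satisfies $\Phi X=\Phi X'$ and $\Phi_\Gamma T=\R^{M(\Gamma)}$.
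\end{LEMM}

\noindent{\bf Proof of Lemma~\ref{lem:rado}:} A row of sensor $j\in\Gamma$ annihilates $X-X'$ exactly when it lies in the range of $Q_{\{j\}}$. Let $L_j$ be the space of linear functionals on $T$ given by such rows. Then $\dim\sum_{j\in A}L_j=\dim Q_AT$. The matrix $\Phi_\Gamma$ maps $T$ onto $\R^{M(\Gamma)}$ exactly when its rows are independent as functionals on $T$. Apply Rado's theorem to the list containing $M_j$ copies of each $L_j$. \qed

\medskip
{\bf Achievable:} Fix $X\in S$. We first show that, with probability one, $X$ dismisses every other candidate.

Fix a group $\Gamma$ and a $\Gamma$-piece. Let $\mathcal U$ be the set of points of the piece that differ from $X$ exactly on $\Gamma$. It is an open subset of a slice of the piece, so it is a $C^{JN+1}$ manifold. Consider the map
\[
(\Phi,X')\mapsto\Phi_\Gamma(X'-X),\qquad X'\in\mathcal U .
\]
Its derivative with respect to $\Phi$ is onto, because $x_j'\ne x_j$ for all $j\in\Gamma$. Its zero set is therefore a $C^{JN+1}$ manifold of codimension $M(\Gamma)$. The tangent vectors $(\dot\Phi,\dot X)$ of this manifold are the solutions of
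\[
\dot\Phi_\Gamma(X'-X)+\Phi_\Gamma\dot X=0,\qquad \dot X\in T_{X'}\mathcal U .
\]
Hence the projection of the zero set onto $\Phi$ is regular at $(\Phi,X')$ exactly when $\Phi_\Gamma T_{X'}\mathcal U=\R^{M(\Gamma)}$. Since $\dim\mathcal U\le JN$, Sard's theorem applies to this projection. Thus, for almost every $\Phi$, the ensemble $X$ dismisses every candidate in $\mathcal U$. Finitely many sets $\mathcal U$ cover $S\setminus\{X\}$, which proves the claim.

If two candidates dismiss each other, then they form an ambiguous pair by Lemma~\ref{lem:rado}. So when there is no ambiguous pair, almost surely no candidate dismisses $X$, and the algorithm outputs $X$.

\medskip
{\bf Converse:} Let $X,X'$ be an ambiguous pair, with group $\Gamma$ and tangent spaces $T,T'$, and put $m=M(\Gamma)$. If $m=0$, then $\Phi X=\Phi X'$ for every $\Phi$, and we are done. Assume that $m\ge1$.

On the linear space $\{\Phi:\Phi X=\Phi X'\}$, each of the conditions $\Phi_\Gamma T=\R^m$ and $\Phi_\Gamma T'=\R^m$ holds somewhere, by Lemma~\ref{lem:rado}. Each therefore holds outside the zero set of a nonzero polynomial. Choose $\Phi^0$ in this space satisfying both. Inside the $\Gamma$-slice, choose disjoint $m$-dimensional $C^1$ submanifolds $\mathcal U\ni X$ and $\mathcal U'\ni X'$ such that $\Phi^0_\Gamma$ is invertible on $T_X\mathcal U$ and on $T_{X'}\mathcal U'$.

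By the implicit function theorem, for every $\Phi$ near $\Phi^0$ there is a point $X'(\Phi)\in\mathcal U'$ near $X'$ with $\Phi_\Gamma X'(\Phi)=\Phi_\Gamma X$. Moreover, $\Phi_\Gamma$ is a local diffeomorphism on $\mathcal U$ at $X$ and on $\mathcal U'$ at $X'(\Phi)$.

Suppose that $S$ is recoverable. By Fubini's theorem, there is a $\Phi$ in this neighborhood for which the decoder is correct almost everywhere on both $\mathcal U$ and $\mathcal U'$. Almost every vector near $\Phi_\Gamma X$ is then the image of a correctly decoded point of $\mathcal U$ and also of a correctly decoded point of $\mathcal U'$. These two distinct points agree outside $\Gamma$, so all of their measurements coincide. This is a contradiction. \qed

\section{Proof of Theorem~\ref{th:noise}}\label{app:noise}

Constants $c,C>0$ may change from line to line. They do not depend on $\epsilon$, on $X$, or on the profile $r$ defined below.

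\subsection{A small-ball estimate}

Under noise, we must track how much two ensembles differ at each sensor. Let $\epsilon\le\frac12$ be a power of two. The {\em profile} of a nonzero $U\in E$ is the vector $r=(r_1,\dots,r_J)$, where $r_j$ is the least element of $\{\epsilon,2\epsilon,4\epsilon,\dots,1\}$ with $\|u_j\|\le r_j\|U\|$. Some $r_j$ is at least $J^{-1/2}$, so there are at most $C\log^{J-1}(1/\epsilon)$ profiles. For a function $f$ on the subsets of $\Lambda$, put
\[
\Gamma_\tau=\{j:r_j>\tau\},\qquad I_r(f)=\int_\epsilon^1f(\Gamma_\tau)\,\frac{d\tau}{\tau}.
\]
In particular, $e^{-I_r(M)}=\prod_j(\epsilon/r_j)^{M_j}$.

\begin{LEMM}\label{lem:small}
Let $\mathcal H$ be a compact family of $d$-dimensional subspaces of $E$ such that $K_H(\Gamma)\le f(\Gamma)$ for all $H\in\mathcal H$ and $\Gamma\subseteq\Lambda$. Then, uniformly over $H\in\mathcal H$,
\[
\Pr\{\|\Phi U\|\le\epsilon\|U\|\text{ for some $U\in H$ of profile }r\}\ \le\ C\epsilon\,e^{-I_r(M-f)} .
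\]
\end{LEMM}

\noindent{\bf Proof of Lemma~\ref{lem:small}:} We may assume that $d\ge1$. There is a constant $C_0>1$ with the following property: any subspace of any $H\in\mathcal H$ on which $\|U_{\Lambda\setminus\Gamma}\|\le\|U\|/C_0$ has dimension at most $f(\Gamma)$. Otherwise, letting $C_0\to\infty$ and passing to convergent subsequences of subspaces would give some $H\in\mathcal H$ with $K_H(\Gamma)>f(\Gamma)$.

Consider the ellipsoid $\mathcal E=\{U\in H:\sum_j\|u_j\|^2/r_j^2\le1\}$, with semi-axes $a_1,\dots,a_d\le1$. On the span of the axes with $a_i>C_0\tau$, we have
\[
\|U_{\Lambda\setminus\Gamma_\tau}\|^2\le\tau^2\sum_j\|u_j\|^2/r_j^2\le\|U\|^2/C_0^2 .
\]
There are therefore at most $f(\Gamma_\tau)$ such axes. Integrating over $\tau$ gives
\[
\sum_i\log\frac{a_i}{C_0\epsilon}\ \le\ \int_\epsilon^1\big|\{i:a_i>C_0\tau\}\big|\,\frac{d\tau}\tau\ \le\ I_r(f).
\]
Let $B$ be the set of $U\in H$ such that $\|u_j\|\le3r_j$ for all $j$, and $\|u_j\|\ge r_j/4$ whenever $r_j>\epsilon$. Since $B\subseteq3\sqrt J\,\mathcal E$, we obtain
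\begin{equation}\label{eq:vol}
\mathrm{vol}_d(B)\le C\epsilon^d e^{I_r(f)} .
\end{equation}

Suppose that a unit vector $U\in H$ of profile $r$ has $\|\Phi U\|\le\epsilon$. Note that $\|u_j\|>r_j/2$ whenever $r_j>\epsilon$. Put $\rho=\epsilon/(4+4\|\Phi\|)$, where $\|\Phi\|$ is the operator norm. The cylinder
\[
\{tU+U':\ 1\le t\le2,\ U'\in H,\ U'\perp U,\ \|U'\|\le\rho\}
\]
lies in $B$, has volume $c\rho^{d-1}$, and is mapped by $\Phi$ into the ball of radius $3\epsilon$. So the probability in the lemma is at most
\begin{equation}\label{eq:first}
C\epsilon^{1-d}\int_B\mathbb E\Big[(1+\|\Phi\|)^{d-1}\,1_{\{\|\Phi U\|\le3\epsilon\}}\Big]\,dU .
\end{equation}
The product of $(1+\|\Phi\|)^{d-1}$ and the density of $\Phi$ is at most a constant times the Gaussian density with entries of variance $2$. Under the latter, the entries of $\Phi U$ are independent, and those of sensor $j$ have variance $2\|u_j\|^2$. For $U\in B$, each such entry lies in $[-3\epsilon,3\epsilon]$ with probability at most $C\epsilon/r_j$; this is trivial when $r_j=\epsilon$. The expectation in (\ref{eq:first}) is thus at most $Ce^{-I_r(M)}$. Now apply (\ref{eq:vol}). \qed

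\subsection{Upper bound}

Since $p$ is nondecreasing, it suffices to treat powers of two.

{\bf Two ways to test a pair:} For subspaces $V,W$ of the model, possibly equal, let
\[
f_{V,W}(\Gamma)=\min\{K_W(\Gamma)+1,\ K_{V+W}(\Gamma)\}.
\]
For $X\in V$, all differences $X-X'$ with $X'\in W$ lie in $H=W+\R X$, and $K_H\le f_{V,W}$. Either $H=W$, or $H$ belongs to the compact family of subspaces of dimension $\dim W+1$ between $W$ and $V+W$. So Lemma~\ref{lem:small} applies with $f=f_{V,W}$, uniformly in $X$.

We claim that, for every group $\Gamma$,
\begin{equation}\label{eq:sum}
f_{V,W}(\Gamma)+f_{W,V}(\Gamma)\le2K(\Gamma)+1+\chi(\Gamma).
\end{equation}
Each term is at most $K(\Gamma)+1$. If both attain this value, then $K_V(\Gamma)=K_W(\Gamma)=K(\Gamma)<K_{V+W}(\Gamma)$. We can then find $X\in V$ and $X'\in W$ with $X-X'\in E_\Gamma\setminus V$. The flats $X+(V\cap E_\Gamma)$ and $X'+(W\cap E_\Gamma)$ are distinct and lie in one slice, so $\chi(\Gamma)=1$. This proves (\ref{eq:sum}). For active $\Gamma$, it follows that
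\begin{equation}\label{eq:avg}
M(\Gamma)-\frac{f_{V,W}(\Gamma)+f_{W,V}(\Gamma)}2\ \ge\ M(\Gamma)-K^*(\Gamma)-\frac{1-\chi(\Gamma)}2\ \ge\ \alpha-1 .
\end{equation}

If $\Gamma$ is empty or inactive, then $(V+W)\cap E_\Gamma=\{0\}$; for inactive groups this is (\ref{eq:two}) with $m=0$. In that case $\|U_{\Lambda\setminus\Gamma}\|\ge c\|U\|$ on $V+W$. On the other hand, a vector of profile $r$ satisfies $\|U_{\Lambda\setminus\Gamma_\tau}\|\le\sqrt J\,\tau\|U\|$. So if the profile $r$ occurs in $V+W$, then $\Gamma_\tau$ is active for all $\tau<c/\sqrt J$.

{\bf Choosing the better test:} Call a triple $(V,W,r)$ {\em tested} if $r$ occurs in $V+W$ and $I_r(f_{V,W})\le I_r(f_{W,V})$. For a tested triple, integrating (\ref{eq:avg}) gives
\begin{equation}\label{eq:tested}
I_r(M-f_{V,W})\ge(\alpha-1)\log(1/\epsilon)-C,
\end{equation}
because the range $\tau\ge c/\sqrt J$ contributes a bounded amount.

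Let $G_\Phi(V)$ be the set of $X\in V$ such that
\begin{equation}\label{eq:sep}
\|\Phi(X-X')\|\ge\epsilon\|X-X'\|
\end{equation}
whenever $(V,W,r)$ is tested, $X'\in W$, and $X-X'$ has profile $r$. Let $G_\Phi$ be the closure of $\bigcup_VG_\Phi(V)$. Lemma~\ref{lem:small}, (\ref{eq:tested}), and a union bound give
\[
\Pr\{X\notin G_\Phi\}\le C\epsilon^\alpha\log^{J-1}(1/\epsilon)\qquad\text{for every }X\in S .
\]
Now take distinct $X\in G_\Phi(V)$ and $X'\in G_\Phi(W)$, and let $r$ be the profile of their difference. At least one of $(V,W,r)$ and $(W,V,r)$ is tested, so (\ref{eq:sep}) holds. By continuity, it holds for all pairs in $G_\Phi$.

{\bf Decoding:} If $G_\Phi$ is empty, output $0$. Otherwise output the lexicographically first $\widehat X\in G_\Phi$ that minimizes $\|Y-\Phi\widehat X\|$. The minimizers form a nonempty compact set by (\ref{eq:sep}), and the rule is semialgebraic. If $X\in G_\Phi$ and $Y=\Phi X+e$, then
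\[
\epsilon\|\widehat X-X\|\le\|\Phi\widehat X-Y\|+\|e\|\le2\|e\| .
\]
Hence $p(\epsilon/2)\le C\epsilon^\alpha\log^{J-1}(1/\epsilon)$, which gives the upper bound.

\subsection{Lower bound}

If a pair $X,X'$ violates (\ref{eq:sep}), then every decoder fails at one of the two. Indeed, a decoder that does not fail at $X'$ maps $\Phi X'$ to $X'$, and so it fails at $X$ with $e=\Phi(X'-X)$.

Let $\Gamma$ be a minimizing group, and put $m=K^*(\Gamma)-1\ge0$. Split $\Phi_\Gamma$ into a matrix $\Phi'$ with $m$ rows and a matrix $\Phi''$ with $\beta$ rows. By (\ref{eq:two}), some $\Gamma$-slice fills two distinct flats of dimension $m$. Define $\mu$ from these flats as in Appendix~\ref{app:cnv}.

Draw $X\sim\mu$ independently of $\Phi$. Using fresh randomness, draw $X'$ from the conditional law of $X$ given $(\Phi',\Phi'X)$. Then $\Phi'X'=\Phi'X$ almost surely, the pairs $(\Phi,X)$ and $(\Phi,X')$ have the same law, and $\Phi''$ is independent of $(X,X')$. Also $\Pr\{X\ne X'\}>0$. Otherwise the conditional law would almost surely be a point mass, and some $\Phi'$ would be injective on a set of full $\mu$-measure, contrary to Lemma~\ref{lem:flats}.

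Given $X\ne X'$, we have $\|\Phi(X-X')\|=\|\Phi''(X-X')\|$. The last vector has $\beta$ independent centered Gaussian entries, each of variance at most $\|X-X'\|^2$. So (\ref{eq:sep}) is violated with probability at least $c\epsilon^\beta$, and $2p(\epsilon)\ge c\epsilon^\beta$.

\subsection{A model with exponent $1/2$}

Take $J=3$, $N=2$, and $M_1=M_2=M_3=1$. Let $a,b$ be the standard basis of $\R^2$, and let $S=V\cup W$, where
\[
V=\{(\lambda b+ta,\ 0,\ \lambda b):\lambda,t\in\R\},\qquad W=\{(w,\ w,\ \lambda b):w\in\R^2,\ \lambda\in\R\}.
\]
The conditional sparsities are
\[
\begin{array}{c|ccccccc}
\Gamma&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\Lambda\\\hline
K_V&1&0&0&1&2&0&2\\
K_W&0&0&1&2&1&1&3
\end{array}
\]
Both entries in each column are at most $M(\Gamma)=|\Gamma|$, and at most one equals it. So $\chi(\Gamma)=0$ whenever $K(\Gamma)=M(\Gamma)$. Thus (\ref{eq:region}) holds, with $\beta=1$.

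Restrict $\Phi$ to a compact set of positive probability on which $\Phi_1a\ne0$ and the rows $\Phi_1,\Phi_2$ are independent. For $(s,u)\in[0,1]^2$, define $X(s)=(b+ta,0,b)$ and $X'(s,u)=(w,w,b)$ by
\[
\Phi_1(b+ta)=\Phi_1w=s\sqrt\epsilon,\qquad \Phi_2w=u\epsilon/4 .
\]
Then $|t|\le C$ and $\|w\|\le C\sqrt\epsilon$. For small $\epsilon$, the two ensembles are at distance at least $\frac12$, while their measurements differ by at most $\epsilon/4$. Every decoder fails at one of them.

Consequently, either the decoder fails at $X(s)$ for a set of $s$ of length at least $\frac12$, or it fails at $X'(s,u)$ for a set of $(s,u)$ of area at least $\frac12$. In the first case, the failures have probability at least $c\sqrt\epsilon$ under the prior $t\sim\mathcal N(0,1)$. In the second, they have probability at least $c\epsilon^{-1}\epsilon^{3/2}$ under the prior $w\sim\mathcal N(0,\epsilon I)$. Neither prior depends on $\Phi$. Averaging over the two priors and over $\Phi$ gives $p(\epsilon)\ge c\sqrt\epsilon$ for small $\epsilon$, and monotonicity covers the rest. \qed

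\section{Proof of Corollary~\ref{cor:types}}\label{app:types}

The set $S(P)$ is a linear model whose subspaces are the permuted copies of $V$. All of them have the same conditional sparsities, so $K(\Gamma)=\Kc(\Gamma,P)$. By Theorems~\ref{th:ach} and~\ref{th:cnv}, it remains to compute the penalty. Put $A=\Lambda\setminus\Gamma$.

Suppose that different types have different projections onto $A$. If a $\Gamma$-slice contains nondegenerate points of two copies $V'$ and $V''$, then nondegeneracy gives $V'(n)_A=V''(n)_A$ for every $n$. Hence $V'=V''$. Each slice therefore lies in one flat of dimension $K(\Gamma)$, and $\chi(\Gamma)=0$.

Suppose instead that two different types have the same projection onto $A$. Exchanging two locations of these types gives a copy $V'\ne V$ with $V'_A=V_A$. By Fubini's theorem, for almost every $X\in V$ the slice through $X$ fills both $V\cap(X+E_\Gamma)$ and $V'\cap(X+E_\Gamma)$. These flats have dimension $K(\Gamma)$. They are distinct when $X\notin V'$, which also holds for almost every $X\in V$. Thus $\chi(\Gamma)=1$. \qed

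\end{document}
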